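\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\posslp{\mathrm{PosSLP}}
\def\poly{\operatorname{poly}}
\def\LH{\textup{(LH)}}

\title{On the Computing Power of $\exp$ and $\log$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add $\exp$ and $\log$, with no restriction on their arguments, to the primitives of a Blum-Shub-Smale machine. In $n$ steps it can now build towers of exponentials of height $n$. Can it decide more Boolean problems? We prove that it cannot, in deterministic or in nondeterministic polynomial time, assuming a Liouville inequality for exponential equations. This assumption is a quantitative form of the Weak Schanuel Conjecture of Macintyre and Wilkie. Under it, testing the sign of a circuit over $+,-,\times,\div,\exp,\log$ is polynomial time Turing equivalent to $\posslp$, and the existential theory of the real exponential field is $\exists\R$-complete. The main tool is an unconditional valuation inequality with singly exponential coefficients. We also show, unconditionally, that suitable restricted analytic primitives make any given language decidable in polynomial time.
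\end{abstract}

\section{Introduction}

Two complexity classes describe what exact real arithmetic can do with discrete inputs. Blum-Shub-Smale machines without constants~\cite{BCSS} decide in polynomial time the languages in $\mathsf P^{\posslp}$, where $\posslp$ is the problem of testing the sign of an integer given by an arithmetic circuit~\cite{ABKM}. If they may also guess real numbers, they accept the languages in $\exists\R$, the class of the existential theory of the real field. Mamino~\cite{Mam} proved that the first class does not grow when finitely many functions semialgebraic over $\Q$ are added as primitives. He asked whether equivalences or separations can be proved for transcendental primitives, naming $e^x$ and $\log x$ among the most important ones.

For these two functions the question meets Tarski's problem on the decidability of the real exponential field $\R_{\exp}$. Wilkie~\cite{Wil} proved that $\R_{\exp}$ is model complete. Macintyre and Wilkie~\cite{MW} proved that it is decidable if Schanuel's conjecture holds, and that its decidability is \emph{equivalent} to the existence of a computable zero bound, which they call the Weak Schanuel Conjecture. Richardson's zero test for elementary constants~\cite{Ric} also relies on Schanuel's conjecture. These results give no bound on the running time. Complexity bounds are known in special situations: a single exponential~\cite{Vor}, integer powers of a fixed base~\cite{GM}, and integer towers without general multiplication~\cite{MUW}. Meanwhile, the existential theory of $\R_{\exp}$ has acquired natural complete problems, such as training sigmoid neural networks~\cite{HHKV}.

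In this paper we determine the complexity of both the deterministic and the existential problem, up to a statement of number theory. We assume that the zero bound of Macintyre and Wilkie has the shape that Liouville's inequality gives for algebraic numbers (Hypothesis~\ref{LH}). We prove that $\exp$ and $\log$ then enlarge neither $\mathsf P^{\posslp}$ nor $\exists\R$. \emph{These two theorems are conditional.} The hypothesis is open, and we do not know that it follows from Schanuel's conjecture. Without some such assumption, neither problem is known to be decidable.

When all arguments of $\exp$ have polynomially many digits before the point, the deterministic result is immediate: one evaluates the circuit by the arithmetic-geometric mean and compares with the zero bound. This is the method of~\cite{Mam}, and it is the purpose of the witness conjectures discussed in~\cite{vdH}. For general circuits the method fails. If $T$ is a tower of height $n$, then
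\[
e^{T+1/T}-e^T-e^T/T
\]
is out of reach of every short arithmetic circuit, and its sign is decided by the terms that remain after the dominant ones cancel. For such numbers the hypothesis itself gives only bounds of tower size. In the existential problem, moreover, the towers are defined implicitly.

Our approach is to deform the towers into small numbers. We replace $e^x$, for a vector $x$, by $e^\ell$ with new unknowns $\ell$. Of the equations $\ell=x$ we keep only some integer combinations, those that take moderate values. The solution then lies on a manifold, along which $\ell$ can be moved to a vector with polynomially many digits before the point, and no sign changes on the way. This strategy is inspired by Wilkie's proof~\cite{Wil}, where the corresponding step rests on a valuation inequality. That inequality produces integer relations with no control on their size. We prove a version in which a new relation exceeds the old ones by only a singly exponential factor. Its proof compares two estimates for the volume of a complex analytic set; Binyamini and Novikov~\cite{BN} use Khovanskii's bounds in a related way to control metric entropy. The relations themselves are found by the method of Frank and Tardos~\cite{FT}.

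Finally, we give an unconditional separation. It shows that o-minimality of the primitives, by itself, puts no limit on their Boolean power.

\section{Preliminaries \& Notations}

For a finite set $\mathcal B$ of real functions, $\posslp(\mathcal B)$ is the problem of deciding whether a circuit with gates in $\mathcal B$ and no inputs has a positive value. Thus $\posslp=\posslp(0,1,+,-,\times)$. We let $\div$, $\sqrt{\ }$ and $\log$ take the value $0$ outside their domains. The class $\exists\R$ consists of the languages that reduce in polynomial time to the existential theory of the real field. Equivalently, these are the languages accepted in polynomial time by constant-free real machines that guess real numbers, and in particular bits~\cite{BC}.

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, and $\exp_m$ for the $m$-th iterate of $\exp$. The exponential of a vector is taken coordinatewise. The parameters $n,D,H,h$ are integers $\ge2$, rounded up when necessary. Each occurrence of $\poly$ stands for some fixed polynomial.

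\begin{definition}
An \emph{$(n,D,H)$-system} consists of at most $n$ equations
\[
F_i(z,e^{z_1},\dots,e^{z_r})=0
\]
in at most $n$ real unknowns $z$, where the $F_i$ are polynomials of degree $\le D$ with integer coefficients of absolute value $\le e^H$. The unknowns $z_1,\dots,z_r$ are its \emph{exponents}. A solution is \emph{regular} if the gradients of the equations are linearly independent there. It is \emph{nonsingular} if, in addition, there are as many equations as unknowns. It is \emph{moderate} if $|z_1|,\dots,|z_r|\le H$.
\end{definition}

We need three facts from geometry. It will be essential that the bounds in the first one do not depend on the coefficients.

\begin{fact}[Khovanskii~\cite{Kho}]\label{kho}
Consider equations given by real polynomials of degree $\le D$ in $z_i$, $e^{z_i}$, $\sin z_i$, $\cos z_i$, for $i\le n$. They have at most $D^{\poly(n)}$ nonsingular solutions at which all arguments of $\sin$ and $\cos$ lie in $[-4n,4n]$. If $\sin$ and $\cos$ do not occur, the solution set has at most $D^{\poly(n)}$ connected components.
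\end{fact}

\begin{fact}[\cite{vdD,DMM}]\label{ran}
The structure $\R_{\rm an}$, the real field with all restricted analytic functions, is o-minimal. If a definable function is unbounded above on a definable set $X$, then it tends to $+\infty$, as $t\to0^+$, along a curve in $X$ whose coordinates are meromorphic functions of $t$ near $0$.
\end{fact}

\begin{fact}[Lelong, Wirtinger; see~{\cite[\S\S14--15]{Chi}}]\label{lelong}
Let $W\subset\C^n$ be a closed analytic set of pure dimension $e$. The part of $W$ in a unit ball centred on $W$ has $2e$-dimensional volume at least $\pi^e/e!$. The volume of a Borel subset of $W$ is the sum of the volumes, counted with multiplicity, of its projections to the coordinate $e$-planes.
\end{fact}

The next three facts belong to the geometry of numbers.

\begin{fact}[\cite{Ban}]\label{transference}
If a lattice of full rank in a Euclidean space of dimension $d\ge1$ has covering radius $\mu$, then its dual contains a nonzero vector of length $\le d/\mu$.
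\end{fact}

\begin{fact}[{\cite[(1.12)]{LLL}}]\label{lll}
The lattice of integer solutions of a homogeneous rational linear system in $n$ unknowns has a basis $b_1,b_2,\dots$, computable in polynomial time, with the following property. Among any $i$ linearly independent lattice vectors, one has length at least $2^{-n}\max_{j\le i}\|b_j\|$.
\end{fact}

\begin{fact}[Frank-Tardos~\cite{FT}]\label{ft}
Let $a\in\R^n$ and let $N^*\ge2$ be an integer. In time $\poly(n,\log N^*)$, asking only for signs of integer linear forms in $a$, one finds a decomposition $a=\sum_j\lambda_jw_j$ with the following properties. The $w_j\in\Z^n$ are linearly independent, the $\lambda_j>0$ are given as rational linear forms in $a$, and
\[
\lambda_j|w_j|\le\lambda_{j-1}/N^*.
\]
\end{fact}

This is stated in~\cite{FT} for rational $a$, but the algorithm works as follows for real $a$. Given the current remainder $a'\ne0$, compute polynomially many digits of $a'/|a'|$ by bisection. Simultaneous approximation~\cite{LLL} gives $q\ge1$ and $w\in\Z^n$, of polynomial length, such that $w$ is within $1/N^*$ of $qa'/|a'|$. Put $\lambda=|a'|/q$. The next remainder $a'-\lambda w$ has smaller support than $a'$.

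Finally, numbers of moderate size can be handled with a $\posslp$ oracle.

\begin{fact}[Brent~\cite{Bre}; see also~\cite{BB}]\label{agm}
In time $\poly(t)$ one can build circuits over $\{0,1,+,-,\times,\div,\sqrt{\ }\}$ that approximate $\exp$ on $[-2^t,2^t]$, and $\log$ on the image of this interval, with error at most $e^{-2^t}$.
\end{fact}

\begin{fact}[Mamino~\cite{Mam}]\label{mamino}
$\posslp(0,1,+,-,\times,\div,\sqrt{\ })$ is polynomial time Turing reducible to $\posslp$.
\end{fact}

\section{Statement of the Results}

Our assumption is the following. It is discussed in Section~\ref{addenda}.

\begin{hypothesis}[Liouville hypothesis, LH]\label{LH}
Every moderate nonsingular solution $z$ of an $(n,D,H)$-system satisfies
\[
|z|\le\exp\bigl(D^{\poly(n)}H\bigr).
\]
\end{hypothesis}

Since one can adjoin an unknown for the reciprocal of a nonzero quantity, this is also a zero bound.

\begin{theorem}\label{main-a}
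Assume \LH. Then $\posslp(0,1,+,-,\times,\div,\exp,\log)$ and $\posslp$ are polynomial time Turing equivalent.
\end{theorem}

Consequently, constant-free real machines with unit cost $\exp$ and $\log$ decide in polynomial time exactly the languages in $\mathsf P^{\posslp}$.

\begin{theorem}\label{main-b}
Assume \LH. Then the existential theory of $(\R,0,1,+,-,\times,<,\exp)$ is $\exists\R$-complete under polynomial time many-one reductions.
\end{theorem}

In particular this theory is then in $\mathsf{PSPACE}$~\cite{Can}, and, by a recent preprint of Meiburg~\cite{Mei}, in the counting hierarchy. The third result needs no hypothesis.

\begin{theorem}\label{main-c}
For every language $A$ there are functions $f_0,f_1$, analytic on $[0,1]$ and zero outside it, such that $A$ is polynomial time Turing reducible to $\posslp(0,1,+,-,\times,\div,f_0,f_1)$.
\end{theorem}

The next four sections prove Theorems~\ref{main-a} and~\ref{main-b}. Theorem~\ref{main-c} is proved in Section~\ref{addenda}.

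\section{From Nonsingular Solutions to Manifolds}

The hypothesis concerns isolated points. We extend it to suprema over manifolds, which need not be attained. The first lemma is unconditional.

\begin{lemma}\label{morse}
Let $X$ be the set of regular solutions of an $(n,D,H)$-system, let $z_*$ be one of the unknowns, and let $\alpha\in\N$. Put
\[
f_\lambda(z)=\alpha\log(1+z_*^2)-\log(1+\|z\|^2)+\sum_i\lambda_i\arctan z_i .
\]
There is a rational vector $\lambda$, with entries in $[0,1]$ and common denominator at most $D^{\poly(n)}$, such that every critical point of $f_\lambda$ on $X$, together with its multipliers, is a nonsingular solution of the Lagrange system. After clearing denominators, the latter is a
\[
\bigl(2n,\ D+7,\ H+\log(1+\alpha)+\poly(n)\log D\bigr)\text{-system}
\]
with the same exponents.
\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ unknowns. The Lagrange system consists of the given equations $F_j=0$ and of
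\[
\lambda_i=(1+z_i^2)\Bigl(\sum_j\mu_j\partial_iF_j-\partial_if_0\Bigr),
\]
where $\partial_i$ denotes the total derivative. Its parameters are read off from this formula. Let $A$ be the set of those $\lambda$ for which it has a singular solution $(z,\mu)$ with $z\in X$. This is the set of critical values of the map $(z,\mu)\mapsto\lambda$, for $z\in X$, so it has measure zero by Sard's theorem.

To find a grid point outside $A$ we use a thickening argument in the style of Vitushkin~\cite{YC}. Put $A_i=A+[0,\epsilon]^i\times\{0\}^{n-i}$. Each $A_i$ is a projection of the solution set of exponential equations with $O(n)$ unknowns and degree $\poly(n)D$. By Fact~\ref{kho}, it meets every line in at most $C=D^{\poly(n)}$ intervals. Hence passing from $A_{i-1}$ to $A_i$ adds at most $C\epsilon$ to the measure inside $[0,1]^n$. For $\epsilon=1/(nC+1)$, the set $A_n$ does not cover this cube. Therefore some point of $\epsilon\Z^n\cap[0,1]^n$ is not in $A$.
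\end{proof}

\begin{lemma}\label{sup}
Assume \LH. Let $X_0$ be a connected component of the set of regular solutions of an $(n,D,H)$-system whose exponents lie in $(-H,H)$. If an unknown $z_*$ is bounded on $X_0$, then $|z_*|\le\exp(D^{\poly(n)}H)$ on $X_0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Gram determinant of the gradients. Adjoin an unknown $w$ and the equation $w\Delta\prod_{j\le r}(H^2-z_j^2)=1$. This changes the parameters harmlessly, and lets us assume that $X_0$ is closed in the ambient space.

Let $A$ be an integer with $1\le A<\sup_{X_0}|z_*|$. For a moment, adjoin also $w'$ and the equation $w'(z_*^2-A^2)=1$. The solutions above $X_0$ with $w'>0$ form a nonempty closed manifold. On it, the function of Lemma~\ref{morse} with $\alpha=0$ attains a maximum. By \LH, we get a point $z'\in X_0$ with
\[
|z'_*|>A,\qquad \|z'\|\le(e^HA)^L,
\]
where $L=D^{\poly(n)}$ is an integer independent of $A$.

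Now apply Lemma~\ref{morse} to $X_0$ with $\alpha=2L$. Since $z_*$ is bounded, $f_\lambda$ attains a maximum at some $z''\in X_0$. This Lagrange system does not involve $A$, so \LH\ gives $\log(1+(z''_*)^2)\le D^{\poly(n)}H$. On the other hand, $f_\lambda(z'')\ge f_\lambda(z')$ implies
\[
2L\log(1+(z''_*)^2)\ge4L\log A-2L(H+\log A)-O(n).
\]
Hence $\log A\le D^{\poly(n)}H$.
\end{proof}

\section{A Valuation Inequality with Small Relations}

An algebraic variety of positive codimension in a torus stays close, in logarithmic coordinates, to finitely many rational hyperplanes. The valuation inequality~\cite{Wil,DMM} extends this to restricted analytic sets. In this section we bound the coefficients of these hyperplanes for the sets that we need.

\begin{definition}
A \emph{split system} with parameters $(n,N,H)$ has unknowns $u$ and $\ell\in\R^m$, at most $n$ in all, and equations
\[
F_i(u,e^\ell)=0,\qquad K\ell=(u_1,\dots,u_r).
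\]
The $F_i$ are integer polynomials of degree $\le n$ with coefficients of absolute value $\le e^H$. The integer matrix $K$ has $r$ independent rows, with entries of absolute value $\le N$.
\end{definition}

Write $E=\ker K\subset\R^m$ and $d=\dim E$, and fix any linear projection $\Pi\colon\R^m\to E$. Given $M_0\ge1$, call $k\in\Z^m$ a \emph{new relation} if it is outside the row space of $K$, if $|k|\le M_0N$, and if its orthogonal projection to $E$ has length $\le M_0$. Let $\delta(\ell)$ be the minimum of $|k\cdot\ell|$ over all new relations.

\begin{proposition}\label{valuation}
The following holds for a suitable $M_0=2^{\poly(n)}$. Let $X_0$ be a connected component of the set of regular solutions of a split system with $|K\ell|<H$. Suppose that the map $(u,\ell)\mapsto\Pi\ell$ has rank $<d$ on a nonempty open subset of $X_0$. Then
\begin{enumerate}
\item[\rm(a)] $\delta$ is bounded on $X_0$;
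\item[\rm(b)] if \LH\ holds, $\delta\le(2N)^{\poly(n)}H$ on $X_0$.
\end{enumerate}
\end{proposition}

The bound $M_0N$ is linear in $N$. This matters because it will be iterated up to $n$ times. A bound such as $N^2$ would lead to integers of exponential length.

\begin{proof}[Proof of (a)]
In the coordinates $(u,y)$ with $y=e^\ell$, the set $X_0$ and the function $e^\delta$ are definable in $\R_{\rm an}$. Suppose that $\delta$ is unbounded. Fact~\ref{ran} gives a curve in $X_0$ along which $\delta\to\infty$, with $u(t)$ meromorphic and
\[
\ell(t)=v\log t+\psi(t),
\]
where $v\in\Z^m$, the function $\psi$ is holomorphic near $0$, and $\psi(0)$ is real. As $u_1,\dots,u_r$ are bounded, they are holomorphic at $0$, and $v\in E$. Since $\delta\to\infty$, no new relation is orthogonal to $v$. We will construct one that is.

Let $\Lambda=\Z^m\cap E$ and $G=\R v+2\pi\Lambda\subset E$. Our main claim is the following: \emph{if $0<\epsilon<1$ and every point of $E$ is within distance $\epsilon$ of $G$, then $\epsilon\ge2^{-\poly(n)}$.}

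Consider the complex solutions of the system. Let $W$ be the union of those irreducible components that contain a regular solution and on which $\Pi\ell$ has rank $<d$. It is a closed analytic set of pure dimension $e=\dim X_0$, and it is invariant under translation of $\ell$ by $2\pi i\Lambda$. The connected manifold $X_0$ lies in a single irreducible component, which is locally its complexification. By the identity principle this component belongs to $W$, and it contains the analytic continuation of our curve. Therefore, for $g=\theta v+2\pi p\in G$ and small $t>0$,
\[
z_g(t)=\bigl(u(te^{i\theta}),\ v\log t+ig+\psi(te^{i\theta})\bigr)\in W.
\]

Use orthonormal coordinates on $E$. Approximating a grid of step $4\epsilon$ in $[-1,1]^d$, we find at least $(2\epsilon)^{-d}$ points $g\in G\cap[-2,2]^d$ at mutual distance $\ge2\epsilon$. The set $W$ lies in the linear space $K\ell=(u_1,\dots,u_r)$, on which we take the following affine coordinates:
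\[
\eta=\frac2\epsilon\bigl(\Pi\ell-v\log t-\Pi\psi(0)\bigr),\qquad
u_j'=\begin{cases}
(u_j-u_j(0))/\rho&\text{if }j\le r,\\
u_j\big/\bigl(1+\max_{|t'|=t}|u_j(t')|\bigr)&\text{if }j>r.
\end{cases}
\]
Here $\rho>0$ is a constant. Let $\Omega$ be the region
\[
|u_j'|\le2,\qquad|\operatorname{Re}\eta_j|\le2,\qquad|\operatorname{Im}\eta_j|\le6/\epsilon .
\]
The vector $\ell-\Pi\ell$ is a real linear function of $u_1,\dots,u_r$. Hence we can fix $\rho$ so small that $|\operatorname{Im}\ell|\le3\sqrt d+1\le4n$ on $\Omega$. Then we fix $t$ so small that, in the new coordinates, the unit balls centred at the points $z_g(t)$ are disjoint and contained in $\Omega$. By Fact~\ref{lelong},
\[
\operatorname{vol}(W\cap\Omega)\ge(2\epsilon)^{-d}\pi^e/e! .
\]

Now we bound the same volume from above, using the at most $2^n$ projections to coordinate $e$-planes. A plane involving all $d$ coordinates $\eta_j$ contributes nothing, by the rank condition. The projection of $\Omega$ to any other plane has volume at most $(4\pi)^n(48/\epsilon)^{d-1}$. Almost every fibre of such a projection consists of nonsingular solutions of a square complex system, namely the given equations together with $e$ affine ones. Separate real and imaginary parts. Since $|\operatorname{Im}\ell|\le4n$, Fact~\ref{kho} bounds the number of these solutions in $\Omega$ by $2^{\poly(n)}$, whatever $K$, $\Pi$, $\rho$ and $t$ are. Thus
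\[
\operatorname{vol}(W\cap\Omega)\le2^{\poly(n)}\epsilon^{-(d-1)} .
\]
The two estimates prove the claim.

Since $v\in\Lambda$, the group $G/\R v$ is a lattice in $E/\R v$. By the claim, its covering radius is at least $2^{-\poly(n)}$; in particular $E/\R v\ne0$. Fact~\ref{transference} gives a nonzero $\xi\in E$ with $\xi\cdot v=0$, with $\xi\cdot\Lambda\subset\Z$, and with $\|\xi\|\le2^{\poly(n)}$. As $\Lambda$ is a direct summand of $\Z^m$, some $k\in\Z^m$ has orthogonal projection $\xi$ on $E$. Then $k-\xi$ is a real combination of the rows of $K$. Subtracting from $k$ an integer combination of these rows, we obtain
\[
|k|\le|\xi|+rN .
\]
For a suitable $M_0=2^{\poly(n)}$, this $k$ is a new relation orthogonal to $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Fix a point $(u^0,\ell^0)\in X_0$ with $\delta(\ell^0)>0$. Let $\mathcal K$ be the set of new relations $k$ with $k\cdot\ell^0>0$, and put $T=\sum_{k\in\mathcal K}y^{-k}$. Every new relation is in $\pm\mathcal K$, so $\delta\ge-\log T$ everywhere. By~(a), the function $1/T$ is bounded on $X_0$.

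Rewrite the system in the unknowns $u,y,w,z_*$ as
\[
F_i(u,y)=0,\qquad y^{k_j}=e^{u_j},\qquad w\prod_iy_i=1,\qquad z_*T=1,
\]
where $k_j$ is the $j$-th row of $K$, and clear the monomial denominators. The only exponents are now $u_1,\dots,u_r$, and the degree is $O(nM_0N)$. The set $X_0$ corresponds to a component as in Lemma~\ref{sup}. Therefore $\log(1/T)\le(2N)^{\poly(n)}H$ on $X_0$. At our point, $\delta(\ell^0)\le\log(1/T)+\log|\mathcal K|$, and $|\mathcal K|\le(2M_0N+1)^n$.
\end{proof}

\section{Moving the Towers}

In this section $P(x,e^x)=0$ is a system of $n$ equations in $n$ unknowns, given by integer polynomials of degree $\le n$. Its solutions need not be moderate. We put $M=2^{n^c}$, where the constant $c$ will be fixed in the proof of Lemma~\ref{deform}.

Let $K$ be an integer matrix with $n$ columns and independent rows. Call an index $i$ \emph{tied} if it is the position of the last nonzero entry of some vector in the row space of $K$, and \emph{free} otherwise. For $\ell\in\R^n$, let $\Pi\ell$ be the unique vector of $E=\ker K$ that agrees with $\ell$ at the free indices. If the entries of $K$ are bounded by $N$, Cramer's rule gives
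\begin{equation}\label{cramer}
|\ell-\Pi\ell|\le(nN)^n|K\ell| .
\end{equation}
Given a basis $v_1,\dots,v_d$ of $E$, define linear forms $p=(p_1,\dots,p_d)$ by $\Pi\ell=\sum_jp_j(\ell)v_j$.

\begin{definition}[frame]
A \emph{frame} consists of integers $N\ge1$ and $H\ge2$, a matrix $K$ as above with entries bounded by $N$, and a basis $v_1,\dots,v_d$ of $E$ made of integer vectors. We put
\[
B=(2N)^{n^c}H,\qquad\beta=4MB,\qquad V=\max(1,|v_1|,\dots,|v_d|),
\]
and we require the following.
\begin{enumerate}
\item[(F1)] For each $k\in\Z^n$ with $|k|\le MN$, the numbers $k\cdot v_j$ are all $\ge0$ or all $\le0$.
\item[(F2)] The forms $p_j$ have a common denominator $q_0$ such that $4\beta q_0$ and the coefficients of the $q_0p_j$ are bounded by $e^H$.
\end{enumerate}
The frame \emph{fits} $a\in\R^n$ if $|Ka|\le H$ and $p_j(a)\ge4\beta$ for all $j$.
\end{definition}

A frame that fits $a$ separates its moderate coordinates $Ka$ from its large coordinates $p(a)$. To a frame we attach the \emph{decoupled system}
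\begin{equation}\label{dec}
P(x,e^\ell)=0,\qquad K\ell=Kx. \tag{$\star$}
\end{equation}
Let $J$ be its Jacobian determinant with respect to $x$ and the tied coordinates of $\ell$. It is a polynomial in $x$ and $e^\ell$. We always assume that the coefficients of $P$ are bounded by $e^H$.

If $a$ is a nonsingular solution of $P(x,e^x)=0$, then the functions $P(x,e^\ell)$ and $\ell-x$ have independent gradients at $(a,a)$. Hence $(a,a)$ is a regular solution of~\eqref{dec}. The next lemma allows us to move its large coordinates at will.

\begin{lemma}\label{deform}
Assume \LH, and let $\Gamma=(\beta,\infty)^d$. Let $(x^0,\ell^0)$ be a regular solution of~\eqref{dec} with $|K\ell^0|\le2H$ and $p(\ell^0)\in\Gamma$. Then it belongs to a continuous family $(x(s),\ell(s))$, $s\in\Gamma$, of solutions with
\[
p(\ell(s))=s,\qquad|K\ell(s)-K\ell^0|\le1,\qquad J\ne0 .
\]
Moreover, let $g(x,e^\ell)$ be either $J$, or an integer polynomial of degree $\le n$ with coefficients bounded by $e^H$. Then either $g$ vanishes on the whole family, or there is $\kappa\in\Q^d$ such that
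\begin{equation}\label{mono}
e^{\kappa\cdot s-B}\le|g|\le e^{\kappa\cdot s+B}\qquad\text{for all }s\in\Gamma .
\end{equation}
The nonzero entries of $\kappa$ all have the same sign, and absolute value in $[1/M,\,nMNV]$. In particular, the sign of $g$ is constant on the family.
\end{lemma}

\begin{proof}
Consider the regular solutions of~\eqref{dec} with $|K\ell|<3H$ and $p(\ell)\in\Gamma$. They form a manifold of dimension $d$. Let $Z$ be its connected component through $(x^0,\ell^0)$, and write $s=p(\ell)$ on $Z$.

With new unknowns for the entries of $Kx$, the system~\eqref{dec} becomes a split system. We will apply Proposition~\ref{valuation} to it and to two kinds of extension of it. All of these have parameters
\[
\bigl(\poly(n),\ N,\ \poly(n)(H+\log N)\bigr).
\]
Let $M_1=2^{\poly(n)}$ and $B_1=(2N)^{\poly(n)}H$ bound the resulting $M_0$ and $\delta$. These polynomials do not depend on $c$. We fix $c$ so that
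\[
M\ge2M_1^2,\qquad B\ge B_1+3nM_1N(nN)^nH .
\]
If $k\in\Z^n$ is outside the row space of $K$ and $|k|\le MN$, then $|k\cdot\Pi\ell|>\beta$ on $Z$ by~(F1). Also $|k\cdot(\ell-\Pi\ell)|\le MB$ by~\eqref{cramer}. Hence, for all such $k$,
\begin{equation}\label{deep}
|k\cdot\ell|>B_1\qquad\text{on }Z .
\end{equation}

\emph{Step 1: the alternative for $g$ holds on $Z$.} At a point where $g\ne0$, adjoin a coordinate $\ell_0$ to $\ell$, with the equation $e^{\ell_0}=\pm g$. The solution manifold still has dimension $d$, while $E$ is replaced by $E\times\R$. So the rank condition of Proposition~\ref{valuation} holds. We get a new relation $(-k,q)$ with
\[
\bigl|q\log|g|-k\cdot\ell\bigr|\le B_1,\qquad|k|\le M_1N,\qquad|q|\le M_1 .
\]
The bound on $q$ holds because $q$ is a coordinate of the orthogonal projection to $E\times\R$. By~\eqref{deep} we have $q\ne0$. Put $\kappa_j=k\cdot v_j/q$. Then~\eqref{mono} holds at our point by~\eqref{cramer}, and $\kappa$ has the stated form by~(F1).

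Only finitely many vectors $\kappa$ arise in this way. Suppose that $\kappa\ne\kappa'$ come from $(k,q)$ and $(k',q')$. Since $|q'k-qk'|\le MN$, condition~(F1) gives
\[
|(\kappa-\kappa')\cdot s|\ge\beta/M>2B\qquad\text{on }\Gamma .
\]
So the subsets of $Z$ on which~\eqref{mono} holds, for the various $\kappa$, are disjoint. Together with $\{g=0\}$ they partition $Z$ into finitely many closed sets. As $Z$ is connected, only one of them is nonempty.

\emph{Step 2: $J$ does not vanish on $Z$.} Otherwise it vanishes identically by Step~1, which means that $\Pi\ell$ has rank $<d$ on $Z$. Then Proposition~\ref{valuation} contradicts~\eqref{deep}.

\emph{Step 3: $|K\ell-K\ell^0|\le1$ on $Z$.} Otherwise, for some row $k$ of $K$, the values of $k\cdot\ell$ on $Z$ fill an interval of length $>1$. On the manifold of all regular solutions, the critical set of $k\cdot\ell$ has at most $2^{\poly(n)}$ components by Fact~\ref{kho}. By Sard's theorem $k\cdot\ell$ is constant on each of them. So the interval contains a regular value $b\in\Q$ with denominator at most $2^{\poly(n)}$. Adding the equation $k\cdot x=b$, we get a point of $Z$ that is a regular solution of a split system, with solution manifold of dimension $d-1$. Again Proposition~\ref{valuation} contradicts~\eqref{deep}.

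\emph{Step 4: $s\colon Z\to\Gamma$ is a diffeomorphism.} It is a local diffeomorphism by Step~2. Over a compact subset of $\Gamma$, the vector $\ell$ is bounded by~\eqref{cramer}, and $x$ and $1/J$ are bounded by Steps~1 and~2. Moreover $|K\ell|\le2H+1<3H$ by Step~3. Hence the preimage of a compact set is compact. So $Z$ is a connected covering of the convex set $\Gamma$, and the inverse map is the required family.
\end{proof}

From now on, our polynomials may depend on $c$. We show that frames of polynomial size exist and can be found.

\begin{lemma}\label{find}
Let $a\in\R^n$ and $h\ge2$. In time $\poly(n,\log h)$, asking only for signs of integer affine forms in $a$, one can compute a frame that fits $a$, with
\[
N,V\le2^{\poly(n)},\qquad h\le H\le2^{\poly(n)}h .
\]
\end{lemma}

\begin{proof}
Put $C=2^nnM$ and $N^*=8nMC^n$. Write $a=\sum_j\lambda_jw_j$ as in Fact~\ref{ft}. Let $G=2^{\poly(n)}$ be a large integer, to be fixed at the end. Among the numbers $H=hG^{2i}$, for $1\le i\le n+1$, choose one such that no $\lambda_j$ lies in $(H/G,HG)$. Let $\lambda_1,\dots,\lambda_e$ be those that are $\ge HG$, and put $a^+=\sum_{j\le e}\lambda_jw_j$. Then
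\begin{equation}\label{rem}
|a-a^+|\le2^{\poly(n)}H/G .
\end{equation}
If $e=0$, take $N=1$ and let $K$ be the identity matrix. Suppose that $e\ge1$.

First we choose $K$. Let $b_1,b_2,\dots$ be the basis given by Fact~\ref{lll} for the lattice of integer vectors orthogonal to $w_1,\dots,w_e$. Put $m_i=\max_{j\le i}\|b_j\|$. Choose $N\in\{1,C,\dots,C^n\}$ such that no $m_i$ lies in $(N,CN]$. The rows of $K$ are the $b_i$ with $m_i\le N$. By Fact~\ref{lll}, every vector $k$ of the lattice with $|k|\le MN$ is in the row space of $K$.

Next we choose the basis. Put $c_e=1$ and $c_{j-1}=N^*|w_j|c_j/2$, and let $w'_j=\sum_{i\le j}c_iw_i$ for $j\le e$. These vectors are independent and lie in $E$. The ratios $\lambda_j/c_j$ decrease by a factor of at least $2$ at each step. Summation by parts gives
\[
a^+=\sum_{j\le e}\mu_jw'_j\qquad\text{with all }\mu_j\ge\lambda_e\ge HG .
\]
Let $k\in\Z^n$ be outside the row space of $K$, with $|k|\le MN$. Then there is a first $i\le e$ with $k\cdot w_i\ne0$, and
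\[
\sum_{i<j\le e}c_j|k\cdot w_j|\le nMN\cdot\frac{4c_i}{N^*}\le\frac{c_i}2 .
\]
So $k\cdot w'_j$ vanishes for $j<i$, and has the sign of $k\cdot w_i$ for $j\ge i$. In particular $k\cdot w'_e\ne0$.

Complete $w'_1,\dots,w'_e$ to a basis of $E$ by integer vectors $f_1,\dots,f_{d-e}$ of polynomial length. Put $f_0=-\sum_{i\ge1}f_i$ and $Q_0=1+nMN\max_i|f_i|$. Our basis $v_1,\dots,v_d$ is
\[
w'_1,\ \dots,\ w'_{e-1},\quad Q_0w'_e+f_0,\ \dots,\ Q_0w'_e+f_{d-e} .
\]
It satisfies~(F1). The last $d-e+1$ vectors add up to $(d-e+1)Q_0w'_e$, so $p_j(a^+)\ge HG/(nQ_0)$ for all $j$.

The numbers $N$, $V$, $Q_0$, $q_0$, $\beta/H$ and the coefficients of the $p_j$ are at most $2^{\poly(n)}$. This polynomial, like the one in~\eqref{rem}, does not depend on $G$. Since $Ka^+=0$, the frame fits $a$ once $G$ is large enough. Condition~(F2) then holds too, because $H\ge G$.
\end{proof}

We can now describe a solution of any size by a solution of~\eqref{dec} in which $\ell$ is small. Given a frame, put
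\[
Q=9n^2M^2NV,\qquad\tilde s_j=\beta Q^j .
\]

\begin{proposition}\label{certificate}
Assume \LH.
\begin{enumerate}
\item[\rm(a)] Suppose that~\eqref{dec} has a regular solution with
\[
p(\ell)=\tilde s,\qquad|K\ell|\le2H,\qquad2\beta<p_j(x)<e^{\tilde s_j/(2M)}\quad\text{for all }j .
\]
Then $P(x,e^x)=0$ has a real solution.
\item[\rm(b)] Suppose that the frame fits a nonsingular solution $a$ of $P(x,e^x)=0$, and that its basis is ordered so that $p_1(a)\le\dots\le p_d(a)$. Then the point of parameter $\tilde s$ in the family through $(a,a)$ satisfies
\[
|K\ell|\le H+1,\qquad3\beta<p_j(x)<e^{\tilde s_j/(4M)}\quad\text{for all }j .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases Lemma~\ref{deform} gives a family through the given point. Put $\Phi_j(s)=p_j(x(s))$. By~(F2), the lemma applies to $q_0p_j$, to $q_0(p_j-2\beta)$, and to $q_0(p_j-3\beta)$. So $\Phi_j>2\beta$ on all of $\Gamma$, and in case~(b) even $\Phi_j>3\beta$. Moreover
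\begin{equation}\label{phi}
\Bigl|\log\Phi_j(s)-\sum_i\kappa_{ji}s_i\Bigr|\le2B\qquad\text{on }\Gamma
\end{equation}
for suitable $\kappa_{ji}$. A negative $\kappa_{ji}$ would give $\log\Phi_j\le2B-\beta/M<0$. Hence each $\kappa_{ji}$ is zero or lies in $[1/M,\,nMNV]$.

(a) If $\kappa_{ji}>0$ for some $i\ge j$, then $\log\Phi_j(\tilde s)\ge\tilde s_j/M-2B\ge\tilde s_j/(2M)$, contrary to the assumption. So $\kappa_{ji}=0$ for $i\ge j$. Define recursively
\[
U_j=\max\Bigl(2\beta,\ \exp\Bigl(2B+\sum_{i<j}\kappa_{ji}U_i\Bigr)\Bigr).
\]
By~\eqref{phi}, the map $\Phi$ sends the box $\prod_j[2\beta,U_j]$ into itself. By Brouwer's theorem it has a fixed point $s$. There $\Pi x(s)=\Pi\ell(s)$ and $Kx(s)=K\ell(s)$. Hence $x(s)=\ell(s)$, and this vector solves $P(x,e^x)=0$.

(b) The point $s^0=p(a)$ is fixed by $\Phi$. If $\kappa_{ji}>0$, then
\[
s_j^0\ge e^{s_i^0/M-2B}\ge e^{s_i^0/(2M)}>s_i^0,
\]
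because $s_i^0\ge4\beta\ge16M^2$. So again $\kappa_{ji}=0$ for $i\ge j$. With $\tilde s_0=\beta$, inequality~\eqref{phi} gives
\[
\log\Phi_j(\tilde s)\le2B+n^2MNV\tilde s_{j-1}<\tilde s_j/(4M).
\]
The bound on $K\ell$ is part of Lemma~\ref{deform}.
\end{proof}

\begin{corollary}\label{tower}
Assume \LH. If the coefficients of $P$ are bounded by $e^h$, then every nonsingular solution $a$ of $P(x,e^x)=0$ satisfies $|a|\le\exp_{O(n)}(h)$.
\end{corollary}

\begin{proof}
Take the frame of Lemma~\ref{find}, ordered as in Proposition~\ref{certificate}(b). By the proof of that proposition, $s_j^0\le\exp(2B+n^2MNVs_{j-1}^0)$, where $s_0^0=0$. Also $|a|\le nVs_d^0+(nN)^nH$. All the coefficients in these inequalities are at most $2^{\poly(n)}h$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{main-a}]
Only the reduction to $\posslp$ needs proof. Let $a_1,\dots,a_S$ be the values of the gates, in evaluation order, starting with the constants $0$ and $1$. We process them in this order, so the signs of the inputs of a gate are known when we reach it. We replace an undefined quotient or logarithm by the constant $0$.

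Give gate $i$ the appropriate equation among
\[
x_i=0,\quad x_i=1,\quad x_i=x_j\pm x_k,\quad x_i=x_jx_k,\quad x_ix_k=x_j,\quad x_i=e^{x_j},\quad e^{x_i}=x_j .
\]
The first $n$ equations form a triangular system, of which $(a_1,\dots,a_n)$ is a nonsingular solution. We call this vector a \emph{prefix}. We also allow the last gate of a prefix to be an auxiliary gate $qx_n=L(x_1,\dots,x_{n-1})$, with $q\ne0$ an integer and $L$ an integer affine form.

All frames will be computed by Lemma~\ref{find} with $h=2^{S+c'}$. The coefficients of the queries and of the auxiliary gates below have $\poly(S,\log h)$ bits. We fix the constant $c'$ so that they are bounded by $e^h$.

\medskip
\emph{Claim. Given such a frame for a prefix $a$, and an integer polynomial $g$ of degree $\le2$ with coefficients bounded by $e^h$, the sign of $g(a,e^a)$ can be found in polynomial time with a $\posslp$ oracle.}

\medskip
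By Lemma~\ref{deform}, it suffices to find the sign of $g$ at the point $(x,\ell)$ of parameter $(2\beta,\dots,2\beta)$ in the family through $(a,a)$. The free coordinates of $\ell$ are known integers. By Gaussian elimination, $K\ell=Kx$ is equivalent to one equation
\begin{equation}\label{tied}
\ell_i-x_i=\sum_{j<i}\rho_{ij}(\ell_j-x_j),\qquad\rho_{ij}\in\Q,
\end{equation}
for each tied index $i$.

Every logarithm gate $i$ is tied. Indeed, suppose that it is free, and that there are $r'$ tied indices below $i$. Consider the first $i$ gate equations and the first $r'$ equations~\eqref{tied}. Among $x$ and the tied coordinates of $\ell$, they involve only $i-1+r'$ unknowns, because the equation $e^{\ell_i}=x_j$ does not contain $x_i$. Then $J=0$, contrary to Lemma~\ref{deform}.

So $(x,\ell)$ can be computed one index at a time. For a logarithm gate, $\ell_i=\log x_j$, and then~\eqref{tied} gives $x_i$. For any other gate, its equation gives $x_i$, and then $\ell_i$ is either known or given by~\eqref{tied}. The divisors and the arguments of logarithms have the same signs as at $(a,a)$, so all these operations are defined.

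By~\eqref{cramer} we have $|\ell|\le2^{\poly(S)}$. By~\eqref{mono}, each $x_i$ and also $g$ is either zero or has absolute value between $\exp(-2^{\poly(S)})$ and $\exp(2^{\poly(S)})$. Hence each of the polynomially many operations is Lipschitz, with constant $\exp(2^{\poly(S)})$, within distance $\exp(-2^{\poly(S)})$ of its exact arguments. Replace $\exp$ and $\log$ by the circuits of Fact~\ref{agm}, with $t=\poly(S)$ large enough. The result approximates $g$ to within a third of its zero bound, which we may take of the form $2^{-2^{t'}}$. Two comparisons determine the sign of $g$, and Fact~\ref{mamino} performs them. This proves the claim.

It remains to compute a frame for $(a_1,\dots,a_n)$ from one for $(a_1,\dots,a_{n-1})$. By Lemma~\ref{find} we only need the signs of forms $qa_n-L(a_1,\dots,a_{n-1})$. If $q=0$, or if gate $n$ is not a logarithm, the claim gives this sign, after clearing a denominator of known sign if necessary. This includes the case of an auxiliary gate.

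Suppose finally that $a_n=\log a_j$ and, without loss of generality, $q>0$. The required sign is that of $a_j-e^{a'}$, where $a'=L(a_1,\dots,a_{n-1})/q$. By the previous case we can compute a frame for the auxiliary prefix $(a_1,\dots,a_{n-1},a')$. We apply the claim to it, and then discard it.

Altogether we compute polynomially many frames. The last one gives the sign of $a_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-b}]
Hardness is clear. For membership, introduce unknowns for subterms and truth values, express inequalities by squares, and add up the squares of the resulting equations. In polynomial time this reduces the problem to deciding whether a function $F\ge0$ has a zero in $\R^n$. Here $F$ is an integer polynomial of degree $\le4$ in $z$ and $e^z$, with coefficients bounded by $e^n$. We may assume that $n\ge14$, so that Corollary~\ref{tower} and Proposition~\ref{certificate} apply to the systems below.

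\medskip
\emph{Step 1: an open condition.} We show that, for a suitable $m=O(n)$, if $F$ has no zero then
\begin{equation}\label{gap}
F(z)\exp_m(\|z\|^2)>1\qquad\text{for all }z .
\end{equation}
Fix $z^0$, and let $\rho=\lfloor\|z^0\|^2\rfloor+2$. The system
\[
wF(z)=1,\qquad\|z\|^2+t^2=\rho
\]
defines a compact set of regular solutions, with a point above $z^0$. Apply Lemma~\ref{morse} with $z_*=w$ and $\alpha=2$. Let $\bar w$ be the value of $w$ at a maximum of $f_\lambda$. By Corollary~\ref{tower}, $|\bar w|\le\exp_{O(n)}(\rho)$. On our compact set,
\[
\log(1+w^2)-\log(1+\rho)\le f_0\le2\log(1+w^2).
\]
Hence $\log(1+w^2)\le2\log(1+\bar w^2)+\log(1+\rho)+O(n)$ at every point. Taking $w=1/F(z^0)$ gives~\eqref{gap}.

\medskip
\emph{Step 2: a square system.} By~\eqref{gap}, the function $F$ has a zero if and only if the system
\[
t_0=\|z\|^2,\qquad t_i=e^{t_{i-1}}\quad(1\le i\le m),\qquad w^2\bigl(1-t_mF(z)\bigr)=1
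\]
has a solution. All its solutions are regular. Let $P_\lambda$ be its Lagrange system from Lemma~\ref{morse}, with $\alpha=0$. If $F$ has a zero, then $f_\lambda$ attains a maximum, so $P_\lambda$ has a nonsingular solution for some $\lambda$ of polynomial length. Conversely, if any $P_\lambda$ has a solution, then $F$ has a zero.

\medskip
\emph{Step 3: the verifier.} The verifier guesses $\lambda$ and a rational vector $a'$, both of polynomial length. It runs Lemma~\ref{find} on $a'$, with $h$ such that $e^h$ bounds the coefficients of $P=P_\lambda$. It then guesses an ordering of the basis. Whatever the guesses, the result is a frame. In particular,~(F1) does not have to be checked.

Next it guesses real vectors $x$ and $\ell$ with $p(\ell)=\tilde s$. Let $R=2^{2^{\tau}}$, where $\tau$ and then $\tau'$ are sufficiently large polynomials in $n$. The verifier checks that $|\ell|\le2^\tau$, that the equations~\eqref{dec} hold up to an error $R^{-\tau'}$, and that
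\[
|x|\le R,\qquad|J|\ge1/R,\qquad|K\ell|\le H+\tfrac32,\qquad\tfrac52\beta\le p_j(x)\le e^{\tilde s_j/(3M)} .
\]
It evaluates the exponentials by Fact~\ref{agm}, guessing the square roots, so accurately that each tested quantity is known to within $R^{-2\tau'}$. This takes polynomial time on a real machine.

Suppose that the verifier accepts. Regard~\eqref{dec} as a square system in $x$ and the tied coordinates of $\ell$. Its inverse Jacobian at the guessed point, and its second derivatives within distance $1$, are bounded by $R^{\poly(n)}$. For large $\tau'$, the Newton-Kantorovich theorem gives an exact solution with $J\ne0$ within distance $R^{-\tau'/2}$. This solution satisfies the assumptions of Proposition~\ref{certificate}(a). So $P_\lambda$ has a solution, and $F$ has a zero.

Conversely, suppose that $F$ has a zero, and let $a$ be a nonsingular solution of $P_\lambda$ as in Step~2. On input $a$, the algorithm of Lemma~\ref{find} asks for the signs of polynomially many affine forms of polynomial length. The answers form a feasible system of linear equations and strict inequalities. This system has a rational solution $a'$ of polynomial length, and on input $a'$ the algorithm returns the same frame.

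Order the basis and choose $(x,\ell)$ as in Proposition~\ref{certificate}(b). By~\eqref{cramer} and~\eqref{mono}, the numbers $e^{|\ell|}$, $|x|$ and $1/|J|$ are at most $\exp(2^{\poly(n)})$. So, for large $\tau$, all the checks hold with room to spare, and the verifier accepts.
\end{proof}

\section{Addenda}\label{addenda}

We first comment on Hypothesis~\ref{LH}. For systems without exponentials it is a theorem; see for instance~\cite{BR}. Some computable bound in its place is necessary for Theorem~\ref{main-b}. Indeed, a system has finitely many nonsingular solutions, so a decision procedure for the existential theory finds a bound on them by search.

The particular form of the bound is supported only by a heuristic. There are $\exp(D^{O(n)}H)$ systems with given parameters, so accidental cancellations should account for about $D^{O(n)}H$ digits. Cancellations forced by the geometry should multiply this by at most a Khovanskii-type factor $D^{\poly(n)}$. Similar considerations underlie the conjecture of Lang and Waldschmidt on linear forms in logarithms, and the quantitative version of Schanuel's conjecture in~\cite{Wal}. Our proof uses the linear dependence on $H$, both in Lemma~\ref{sup} and in the choice of $H$ in Lemma~\ref{find}.

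Next we prove the separation. The two primitives below are definable in $\R_{\rm an}$, and the language $A$ may be undecidable.

\begin{proof}[Proof of Theorem~\ref{main-c}]
Identify words with integers $m\ge2$. Let $n_0=2$ and $n_{k+1}=2^{n_k}$. Let $P_k$ be the Lagrange interpolation polynomial that, for $n_k\le m<n_{k+1}$, takes at $1/m$ the value $1$ if $m\in A$ and $-1$ otherwise. Write $\nu=n_{k+1}$. The nodes are at least $\nu^{-2}$ apart, so on the complex disc $|z|\le2$ we have
\[
|P_k(z)|\le\nu(3\nu^2)^\nu\le2^{\nu^3/2} .
\]
Put $\epsilon_k=2^{-\nu^3}$, and define on $[0,1]$
\[
f_i=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}\epsilon_kP_k .
\]
Both series converge uniformly on the disc. The terms that follow $\epsilon_kP_k$ in its series add up to less than $\epsilon_k$ in absolute value.

Let $n_k\le m<n_{k+1}$ and $i\equiv k\pmod 2$. Then $m\in A$ if and only if
\[
f_i(1/m)-\sum_{l\le k-2,\ l\equiv i}\epsilon_lP_l(1/m)>0 .
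\]
The sum, when it is not empty, depends only on the elements of $A$ below $n_{k-1}\le\log_2m$. Given those elements, it is a rational number computable in time polynomial in $\log m$. So we first decide all the integers up to $\log_2m$, in increasing order, and then $m$, using one query for each.
\end{proof}

Two questions remain. The first is whether \LH\ can be derived from a uniform measure of algebraic independence for the numbers $x_i,e^{x_i}$, with the $x_i$ linearly independent over $\Q$. The second is whether, under \LH, each level of quantifier alternation over $\R_{\exp}$ has the same complexity as over the real field. Our argument moves a single solution. For alternating quantifiers one would have to move the choices of both players compatibly.

\end{document}
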